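# A short proof of the equaliser conjecture in rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logan proved that the equaliser of any set of injective homomorphisms from the free group of rank two to a free group has rank at most two. His proof rests on train-track theory, a case of the Hanna Neumann inequality, and Takahasi's theorem. We give a short proof that assumes none of these. Its main step is linear algebra in a two-dimensional vector space over a division ring.

## 1. Introduction

Let $F_2$ be the free group of rank two and let $F$ be any free group. The *equaliser* of a set $S$ of homomorphisms $F_2\to F$ is
$$\operatorname{Eq}(S)=\{x\in F_2 : g(x)=h(x)\text{ for all }g,h\in S\}.$$

**Theorem 1** (Logan [11, Theorem A]). *Let $S$ be a finite or infinite set of homomorphisms $F_2\to F$, with $|S|\ge 2$.*

1. *If all maps in $S$ are injective, then $\operatorname{Eq}(S)$ has rank at most two.*
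2. *If $S$ contains both injective and non-injective maps, then $\operatorname{Eq}(S)$ has rank at most one.*
3. *If no map in $S$ is injective, then $\operatorname{Eq}(S)$ is not finitely generated.*

**Previous work.** Stallings asked whether the equaliser of two injections $F_n\to F$ has rank at most $n$. Goldstein and Turner [6] proved that it is finitely generated. Bestvina and Handel [3] used train tracks to prove the bound for fixed subgroups of automorphisms. Lei and Zhang [10] recently showed that the bound for equalisers fails for every $n\ge3$.

The difficulty in Theorem 1 lies in part 1, and the only proof I know of is Logan's. He intersects a descending chain of subgroups to form a "stable domain", and applies three results:

- the inertia theorem of Dicks and Ventura [4], a monograph-length extension of [3];
- Tardos's theorem [16], the rank-two case of the Hanna Neumann conjecture;
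- Takahasi's theorem [15] on descending chains of free groups.

For $|S|=2$ his argument can use [3] and its extension to endomorphisms [7] instead of [4], but it still depends on train tracks.

**What is new.** We prove all of Theorem 1 without assuming any theorem on intersections, fixed subgroups or equalisers, even finite generation. We use the basic facts about free groups: the Nielsen–Schreier theorem in its spanning-tree form, the Hopf property, and uniqueness of roots. The only other inputs are two textbook constructions, the Magnus embedding and the Malcev–Neumann division ring, both stated in Section 4.

Section 2 reduces the theorem to the following proposition, where $\operatorname{Fix}$ denotes the fixed subgroup.

**Proposition 2.** *Each of the following groups has rank at most two:*

- **(i)** *the intersection of a non-empty family of rank-two subgroups of a free group;*
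- **(ii)** *$\operatorname{Fix}(\varphi^{12})$, for any automorphism $\varphi$ of $F_2$;*
- **(iii)** *$\operatorname{Fix}(\theta)$, for any automorphism $\theta$ of $F_2$ of prime order.*

These statements are known: they follow from [15, 16], from [3], and from Dyer and Scott [5], respectively. Our contribution is the reduction together with short direct proofs. Statement (iii) is a count modulo $p$. Statements (i) and (ii) both follow from one criterion for a subgroup to have rank two, Lemma 4.

**Sources of ideas.** Bergman [2] studied fixed subgroups through supports of derivations, and Mineyev [13] used orderings to bound ranks of intersections. Linear algebra over a division ring containing the group ring is used in [1, 8], and Lemma 4(a) is an elementary counterpart of the $L^2$-independence of rank-two subgroups in their sense. The smallest rank-two overgroup appears in Thom [17], where it is obtained from the Hanna Neumann inequality. The invariant ordering in Section 5 is due to Perron and Rolfsen [14]. The count in Section 3 is in the spirit of Smith theory.

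## 2. Proposition 2 implies Theorem 1

Write $E=\operatorname{Eq}(S)$.

**Part 1.** We may assume that $E$ is not cyclic. Let $K$ be the intersection of all rank-two subgroups of $F_2$ that contain $E$; the group $F_2$ is one of them. By (i), $K$ has rank two. By construction,

$$\text{if } E\le H\le K \text{ and } H \text{ has rank at most two, then } H=K. \tag{$*$}$$

Let $g,h\in S$. The group $L=g(K)\cap h(K)$ contains $g(E)=h(E)$ and has rank at most two by (i). Since $g$ and $h$ are injective, $(*)$ applies to $g^{-1}(L)$ and to $h^{-1}(L)$, and gives $g(K)=L=h(K)$. So $\varphi=h^{-1}\circ g|_K$ is an automorphism of $K$ that fixes $E$ pointwise.

By (ii) and $(*)$, $\varphi^{12}$ is the identity. By (iii) and $(*)$, no power of $\varphi$ has prime order. Hence $\varphi$ is the identity, that is, $g$ and $h$ agree on $K$. As $g,h\in S$ were arbitrary, $E=K$, which has rank two.

The other two parts are easy, and we follow [11]. A non-injective homomorphism $F_2\to F$ has cyclic image, because the image is free of rank at most two and $F_2$ is Hopfian.

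**Part 2.** If $g\in S$ is injective and $h\in S$ is not, then $E\cong g(E)=h(E)$ is cyclic.

**Part 3.** Every map in $S$ kills $[F_2,F_2]$. So $E$ contains $[F_2,F_2]$ and is a non-trivial normal subgroup. Choose $g,h\in S$ and $x\in F_2$ with $g(x)\ne h(x)$. By uniqueness of roots, no positive power of $x$ lies in $E$, so $F_2/E$ is infinite. This infinite group acts freely on the covering graph of the two-petalled rose with fundamental group $E$. That graph contains a cycle, hence infinitely many disjoint cycles. So $E$ is not finitely generated. ∎

## 3. Almost invariant sets, and the proof of (iii)

Let $G$ be a free group. Identify each subset $Y\subseteq G$ with the formal sum of its elements. Call $Y$ *almost invariant* if
$$d_Y(x)=xY-Y$$
has finite support for every $x\in G$. Finite intersections of almost invariant sets are almost invariant, as are their images under automorphisms. The map $d=d_Y\colon G\to\mathbb ZG$ satisfies
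$$d(xy)=d(x)+x\,d(y). \tag{1}$$

For a subgroup $H\le G$, let $\pi_H$ be the operation that deletes from a formal sum all terms outside $H$. The next lemma is a form of the Fox derivatives for a Schreier basis.

**Lemma 3.** *For every subgroup $H\le G$ there are a free basis $B$ of $H$ and almost invariant sets $Y_b\subseteq G$, for $b\in B$, such that the maps $d_b=d_{Y_b}$ satisfy*
$$\pi_H d_b(c)=\begin{cases}1&\text{if } b=c,\\ 0&\text{if } b\ne c\end{cases}\qquad(b,c\in B). \tag{2}$$

*Proof.* Let $T$ be the Cayley tree of $G$. Choose a spanning tree of $H\backslash T$. It gives a free basis $B$ of $H$, with one element for each edge outside the spanning tree. The geodesic from $1$ to $b\in B$ projects to a loop that crosses the edge belonging to $b$ once and otherwise stays in the spanning tree. Let $e_b$ be the edge of this geodesic at which the crossing occurs, oriented towards $b$. Thus, for $y\in H$ and $b,c\in B$, the geodesic from $1$ to $c$ crosses $ye_b$ if and only if $b=c$ and $y=1$.

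Say that an oriented edge of $T$ *points to* the vertices lying on the same side of it as its terminal vertex. Put
$$Y_b=\{y\in G: ye_b\text{ points to }1\}.$$
Then $xY_b=\{y\in G: ye_b\text{ points to }x\}$. So the coefficient of $y$ in $xY_b-Y_b$ is $1$, $-1$ or $0$ according as the geodesic from $1$ to $x$ crosses $ye_b$ forwards, backwards or not at all. This gives (2). It also shows that the support is finite, since $G$ acts freely on the edges of $T$. ∎

**Proof of Proposition 2(iii).** Let $\theta$ have prime order $p$. Apply Lemma 3 to $G=F_2$ and $H=\operatorname{Fix}(\theta)$, and put
$$Z_b=Y_b\cap\theta(Y_b)\cap\dots\cap\theta^{p-1}(Y_b).$$
This set is almost invariant, $\theta(Z_b)=Z_b$, and $Z_b\cap H=Y_b\cap H$. Let $f_b(x)$ be the sum of the coefficients of $xZ_b-Z_b$, taken modulo $p$. By (1), $f_b\colon F_2\to\mathbb Z/p$ is a homomorphism.

For $c\in B$, the sum $cZ_b-Z_b$ is $\theta$-invariant. Its terms outside $H$ come in orbits of size $p$, so they contribute nothing to $f_b(c)$. Its terms inside $H$ form $\pi_Hd_b(c)$. By (2), $f_b(c)$ is $1$ if $b=c$ and $0$ otherwise. So the $f_b$ are linearly independent in $\operatorname{Hom}(F_2,\mathbb Z/p)\cong(\mathbb Z/p)^2$, and $|B|\le 2$. ∎

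## 4. A criterion for rank two, and the proof of (i)

An *ordering* of a group is a total order invariant under left and right multiplication.

**Magnus orderings.** Let $G$ be free on a set $X$, and let $V$ be the real vector space with basis $(t_s)_{s\in X}$. Magnus's theorem [12, Theorem 5.6] says that $s\mapsto1+t_s$ defines an embedding $\mu$ of $G$ in the group of units of the non-commutative power series ring $\prod_{n\ge0}V^{\otimes n}$.

Choose any totally ordered basis of $V$. Order the monomials in this basis first by degree and then lexicographically. Call a series *positive* if its first non-zero coefficient is positive. Positive series are closed under addition, and under multiplication on either side by series with constant term $1$. Hence
$$x<y\iff\mu(y)-\mu(x)\text{ is positive}$$
defines an ordering of $G$.

**Malcev–Neumann series.** Fix an ordering of $G$. The Malcev–Neumann theorem [9, Theorem 14.21] says that the formal sums $\sum_{x\in G}q_x x$ with rational coefficients and well-ordered support form a division ring $D(G)$, under the usual sum and product.

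For $H\le G$, the series supported in $H$ form the division subring $D(H)$. Left multiplication by $H$ preserves both $H$ and its complement, so
$$\pi_H(\alpha\beta)=\alpha\,\pi_H(\beta)\qquad(\alpha\in D(H),\ \beta\in D(G)). \tag{3}$$

**Derivations.** For $K\le G$, a *derivation* $K\to D(G)$ is a map satisfying (1). Examples are the maps $d_b$ and the map $\iota(x)=x-1$. Condition (1) says exactly that
$$x\mapsto\begin{pmatrix}x&d(x)\\0&1\end{pmatrix}$$
is a homomorphism. So a derivation is determined by its values on a generating set, and its values on a free basis can be chosen arbitrarily. The derivations $K\to D(G)$ form a right vector space over $D(G)$, with $(d\alpha)(x)=d(x)\alpha$. *If $K$ has rank two, this space has dimension two.*

**Lemma 4.** *Let $u,v$ be non-commuting elements of an ordered free group $G$.*

**(a)** *There is a derivation $\delta\colon G\to D(G)$ with $\delta(u)=0$ and $\delta(v)=1$.*

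*Fix such a $\delta$, and let $K\le G$ be a rank-two subgroup containing $u$ and $v$.*

**(b)** *A derivation $K\to D(G)$ is determined by its values at $u$ and $v$.*

**(c)** *A subgroup $H\le K$ containing $u$ and $v$ has rank two if and only if $\delta(H)\subseteq D(H)$.*

*Proof.* (a) Apply Lemma 3 to $H=\langle u,v\rangle$. As $H$ is non-abelian, there are distinct $b,c\in B$. Put $\alpha=(u-1)^{-1}d_b(u)$, so that the derivation $d=d_b-\iota\alpha$ vanishes at $u$. If it also vanished at $v$, we would have $d_b(x)=(x-1)\alpha$ for all $x\in H$. By (2) and (3), this would give
$$1=(b-1)\,\pi_H(\alpha),\qquad 0=(c-1)\,\pi_H(\alpha),$$
which is impossible in a division ring. So $d(v)\ne0$, and we take $\delta(x)=d(x)\,d(v)^{-1}$.

(b) Evaluation at $(u,v)$ is a linear map from the two-dimensional space of derivations $K\to D(G)$ to $D(G)^2$. It sends $\iota|_K$ and $\delta|_K$ to the independent vectors $(u-1,v-1)$ and $(0,1)$. So it is an isomorphism, and $\iota|_K,\delta|_K$ form a basis.

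(c) Suppose that $H$ has rank two. Part (a), applied to the ordered group $H$, gives a derivation $H\to D(H)$ with values $0,1$ at $u,v$. By (b), applied to $H$, it equals $\delta|_H$. So $\delta(H)\subseteq D(H)$.

Conversely, suppose that $\delta(H)\subseteq D(H)$, and apply Lemma 3 to $H$. For each $b\in B$, use the basis found in (b) to write $d_b=\iota\alpha_b+\delta\beta_b$ on $K$. By (3),
$$\pi_Hd_b(x)=\iota(x)\,\pi_H(\alpha_b)+\delta(x)\,\pi_H(\beta_b)\qquad(x\in H).$$
So the functions $\pi_Hd_b\colon H\to D(G)$ all lie in the span of $\iota|_H$ and $\delta|_H$. By (2) they are linearly independent. Hence $|B|\le2$, and equality holds because $H$ is non-abelian. ∎

**Proof of Proposition 2(i).** Let $H=\bigcap_i K_i$, where the $K_i$ are rank-two subgroups of a free group $G$. If $H$ is abelian, it is cyclic. Otherwise order $G$, choose non-commuting $u,v\in H$, and take $\delta$ as in Lemma 4. Part (c) gives $\delta(K_i)\subseteq D(K_i)$ for every $i$. Therefore
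$$\delta(H)\subseteq\bigcap_i D(K_i)=D(H),$$
and $H$ has rank two by (c) again. ∎

## 5. The proof of (ii)

Let $\varphi$ be an automorphism of $G=F_2$, and put $\psi=\varphi^{12}$.

**Step 1: $\psi$ preserves a Magnus ordering.** Identify $V$ with $G^{\mathrm{ab}}\otimes\mathbb R$, so that the linear term of $\mu(x)$ is the class of $x$. Then $\varphi$ acts on $V$ by a matrix $M\in GL_2(\mathbb Z)$.

If the eigenvalues of $M$ are real, those of $M^{12}$ are positive. Otherwise $(\operatorname{tr}M)^2<4\det M$, so $\det M=1$ and $\operatorname{tr}M\in\{-1,0,1\}$. In that case $M$ has order $3$, $4$ or $6$, and $M^{12}=I$. In both cases $V$ has an ordered basis $w_1<w_2$ with
$$M^{12}w_1=\lambda_1w_1+\nu w_2,\qquad M^{12}w_2=\lambda_2w_2,\qquad \lambda_1,\lambda_2>0.$$
Give $G$ the Magnus ordering defined by this basis.

The substitution $t_s\mapsto\mu(\psi(s))-1$ is an endomorphism $\Psi$ of the power series ring, and $\Psi\circ\mu=\mu\circ\psi$. It sends $w_i$ to $M^{12}w_i$ plus terms of higher degree. It therefore sends each monomial in $w_1,w_2$ to a positive multiple of itself plus a combination of later monomials. So $\Psi$ preserves positivity, and $\psi$ preserves the ordering.

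**Step 2: $H=\operatorname{Fix}(\psi)$ has rank at most two.** We may assume that $H$ contains non-commuting elements $u,v$. Take $\delta$ as in Lemma 4, with $K=G$. By Step 1, $\psi$ acts term by term as an automorphism of $D(G)$. The map $\psi^{-1}\circ\delta\circ\psi$ is a derivation with values $0,1$ at $u,v$, so it equals $\delta$ by Lemma 4(b).

For $x\in H$, it follows that $\psi(\delta(x))=\delta(x)$. So $\psi$ restricts to an order-preserving permutation of the support of $\delta(x)$. This support is well-ordered, and the only order-preserving permutation of a well-ordered set is the identity. The support therefore lies in $H$. Thus $\delta(H)\subseteq D(H)$, and $H$ has rank two by Lemma 4(c). ∎

This completes the proof of Proposition 2, and hence of Theorem 1.
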